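\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introQ}[introthm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

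\title{The Atiyah class and linearisation of DG manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seol proved that the Atiyah class of a DG manifold of amplitude $+1$ vanishes exactly when its defining section meets the zero section cleanly. We determine when the class vanishes in every positive amplitude. It does so if and only if the curvature meets the zero section cleanly, the unary bracket has locally constant rank along the classical locus, and the fibres over that locus are homotopy abelian. An equivalent condition is that the DG manifold be weakly equivalent to one whose homological vector field is zero. The proof rests on a theorem valid in any amplitude: the Atiyah class vanishes near a classical point if and only if the homological vector field is smoothly linearisable there. We give applications to Maurer--Cartan loci and to Lie algebroids.
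\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the Atiyah class of a differential graded (DG) manifold of positive amplitude vanishes. A DG manifold is a $\ZZ$-graded manifold $\cM$ with a vector field $Q$ of degree $+1$ and square zero. Those of positive amplitude are the derived manifolds of Behrend, Liao and Xu~\cite{BLX}. Each is described by a graded vector bundle $L=L^1\oplus\dots\oplus L^n$ over a manifold $M$, with operations $\lambda_k:S^kL\to L$, $k\ge0$, that make every fibre a curved $L_\infty[1]$ algebra. The zero set $Z$ of the curvature $\lambda_0\in\Gamma(L^1)$ is the classical locus.

The Atiyah class $\alpha_{(\cM,Q)}$ is the obstruction to finding a $Q$-invariant affine connection on $\cM$~\cite{LMS,MSX}. It generalises Atiyah's obstruction to holomorphic connections~\cite{Atiyah} and Molino's class of a foliation~\cite{CXX}.

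When $n=1$, the only operation is $\lambda_0$, and Seol~\cite{Seol1} proved that $\alpha_{(\cM,Q)}=0$ if and only if $\lambda_0$ intersects the zero section cleanly. He proposed two further problems: to prove invariance under weak equivalences, and to treat arbitrary positive amplitude. He solved the first in~\cite{Seol2}. The second is our subject.

\begin{introQ}
Which DG manifolds of positive amplitude have vanishing Atiyah class?
\end{introQ}

For $n\ge2$, a condition on $\lambda_0$ alone cannot suffice. We call $(\cM,Q)$ \emph{clean} if the following hold:
\begin{enumerate}[label=(C\arabic*)]
\item $\lambda_0$ intersects the zero section of $L^1$ cleanly;
\item the rank of $\lambda_1:L_p\to L_p$ is a locally constant function of $p\in Z$;
\item the $L_\infty[1]$ algebra $L_p$ is homotopy abelian for every $p\in Z$.
\end{enumerate}

\begin{introthm}[Theorem~\ref{thm:Main}]\label{thm:A}
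The Atiyah class of a DG manifold of positive amplitude vanishes if and only if the DG manifold is clean. This happens if and only if it is weakly equivalent to a DG manifold with zero homological vector field.
\end{introthm}

For $n=1$, conditions (C2) and (C3) are automatic, and we recover Seol's theorem. Theorem~\ref{thm:Main} also gives a normal form on a neighbourhood of the whole classical locus, and a criterion in terms of the cohomology of functions. It follows that, up to weak equivalence, these DG manifolds are classified by positively graded vector bundles (Corollary~\ref{cor:Class}).

The main step needs no restriction on the amplitude.

\begin{introthm}[Theorem~\ref{thm:Local}]\label{thm:B}
Let $p$ be a classical point of any DG manifold $(\cM,Q)$. The Atiyah class vanishes near $p$ if and only if $Q$ is linear in some smooth chart centred at $p$. Moreover, the order of vanishing of the class at $p$ is $\nu(p)-2$, where $\nu(p)$ is the least arity of a non-zero bracket in the minimal model of the tangent $L_\infty[1]$ algebra at $p$.
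\end{introthm}

The closest earlier results, apart from~\cite{Seol1,Seol2}, concern formal power series. Seol, Sti\'enon and Xu~\cite{SSX} showed that the Atiyah class vanishes if and only if some formal exponential map is compatible with $Q$. Bandiera~\cite{Bandiera} characterised homotopy abelian $L_\infty$ algebras by a splitting property, and Seol and Wang~\cite{SW} recently proved that this property characterises linearisable formal vector fields. Katzarkov, Kontsevich and Pantev~\cite{KKP} characterised homotopy abelian algebras by the freeness of their Lie algebra cohomology. We obtain smooth counterparts of these last criteria for homological vector fields, and claim no novelty for the formal statements. The formal results do not imply ours: in Example~\ref{ex:Flat}, $Q$ is formally linearisable at every point, yet the Atiyah class is non-zero. The implication from weak equivalence with a zero vector field to $\alpha_{(\cM,Q)}=0$ also follows from~\cite{Seol2}, which we do not use.

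The proof has three steps. We first split $Q$, near a classical point, into a linear contractible part and a part $q$ vanishing to second order. This is a smooth version of Kontsevich's decomposition~\cite{Kontsevich}. Next, an invariant connection forces the ideal generated by the components of $q$ and their first derivatives to be stable under differentiation, and uniqueness for linear ODEs then gives $q=0$. The use of ODEs here is taken from~\cite{Seol1}; the splitting is what makes it work in all amplitudes. Finally, we glue with $Q$-closed partitions of unity, extending the locality principle of~\cite{Seol1}.

As applications, we treat Maurer--Cartan loci of DG Lie algebras (Theorem~\ref{thm:MC}) and Lie algebroids.

\begin{introthm}[Theorem~\ref{thm:Algebroid}]
For a Lie algebroid $A$, the Atiyah class of $A[1]$ vanishes locally if and only if $A$ is regular with abelian isotropy Lie algebras.
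\end{introthm}

One problem remains open here. Our local criterion is also a global one whenever the anchor vanishes on the classical locus, as it does in positive amplitude. Otherwise there are global obstructions, such as Molino's class, and we do not classify them.

\subsection*{Notations and conventions}
We work over $\RR$. Manifolds are Hausdorff and second countable, and submanifolds are embedded. Different components may have different, but bounded, dimensions; the same applies to ranks of vector bundles. The degree of a homogeneous element $f$ is $|f|$. The sheaf of smooth functions on $M$ is $\cO_M$. A subscript $p$ on a sheaf denotes its stalk.

\section{Background on DG manifolds}

A \textbf{graded manifold} $\cM=(M,\cA)$ is locally described by finitely many homogeneous coordinates $z^a$. Those of degree $0$ range over an open subset of a Euclidean space, and the others are called \textbf{formal}. A function of degree $d$ is a power series in the formal coordinates, homogeneous of degree $d$, with smooth coefficients. Its constant term $\bar f\in\cO_M$ is its \textbf{body}, and $f(p)$ means $\bar f(p)$. If all formal coordinates have degrees of the same sign, these series are polynomials. We say that $\cM$ has \textbf{positive amplitude} if these degrees are negative, and amplitude $[1,n]$ if they lie in $[-n,-1]$.

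We use the following standard facts~\cite{Vysoky}. A morphism into a coordinate domain is given by the pullbacks of the coordinates. The chain rule and the inverse function theorem hold. A function with nowhere vanishing body is invertible. The sheaf $\XX$ of vector fields is locally free on the $\partial_a=\partial/\partial z^a$. We write $\fm_p\subset\cA_p$ for the ideal of germs vanishing at $p$. By Hadamard's lemma, $\fm_p^k$ consists of the germs whose Taylor series at $p$ has no term of order less than $k$.

A \textbf{DG manifold} is a pair $(\cM,Q)$, where $Q$ is a vector field of degree $+1$ with $[Q,Q]=0$. A point $p$ is \textbf{classical} if $(Qf)(p)=0$ for all $f$, and $Z\subset M$ denotes the closed set of classical points. For $p\in Z$, the operator $\cL_Q=[Q,-]$ makes $T_p\cM=\XX_p/\fm_p\XX_p$ a complex, the \textbf{tangent complex}. It is dual to $(\fm_p/\fm_p^2,Q)$. Its differential from degree $-1$ to degree $0$ is the \textbf{anchor} at $p$. The Taylor series of $Q$ in a chart centred at $p$ defines the \textbf{tangent $L_\infty[1]$ algebra} at $p$. We call $Q$ \textbf{linearisable} at $p$ if, in some chart centred at $p$, each $Qz^a$ is a linear combination of the coordinates with constant coefficients.

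Suppose that $\cM$ has positive amplitude. Then the functions of degree $0$ form $\cO_M$, the vector field $Q$ is $\cO_M$-linear, and all anchors vanish. In the description $(M,L,\lambda)$ of~\cite{BLX}, the operation $\lambda_k$ is dual to the part of $Q$ whose components have order $k$ in the formal coordinates. In particular, the components of $\lambda_0$ are the $Qz^a$ with $|z^a|=-1$. Condition (C1) says that $Z$ is a submanifold and that
\[T_pZ=\ker\big(D_p\lambda_0:T_pM\to L^1_p\big)\qquad\text{for all }p\in Z.\]
For $p\in Z$, the fibre $L_p$ is the DG manifold over a point obtained by freezing the coordinates of degree $0$ at $p$. An $L_\infty[1]$ algebra is \textbf{homotopy abelian} if all brackets of its minimal model are zero. Conditions (C1)--(C3) are thus independent of charts.

A morphism of DG manifolds of positive amplitude is a \textbf{weak equivalence} if it induces a bijection of classical loci and a quasi-isomorphism of tangent complexes at every classical point~\cite{BLX}. Two DG manifolds are weakly equivalent if a zigzag of weak equivalences joins them.

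The \textbf{Atiyah cocycle} of an affine connection $\nabla$ on any DG manifold is the $(1,2)$-tensor
\begin{equation}\label{eq:At}
\At^\nabla(X,Y)=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y].
\end{equation}
It has degree $1$, it is $\cL_Q$-closed, and $\At^{\nabla+F}=\At^\nabla+\cL_QF$ for every $(1,2)$-tensor $F$ of degree $0$~\cite{MSX}. Its cohomology class is the \textbf{Atiyah class} $\alpha=\alpha_{(\cM,Q)}$. Hence $\alpha=0$ if and only if some connection is \textbf{invariant}, meaning that $\At^\nabla=0$.

We say that $\alpha$ vanishes near $p$ if there is an invariant connection on a neighbourhood of $p$. For $p\in Z$, we define $\ord_p\alpha$ as the supremum of the integers $k\ge0$ for which some connection near $p$ has all components of $\At^\nabla$ in $\fm_p^k$.

Finally, a bounded complex of vector bundles $N$ over a manifold $Z$ is itself a DG manifold, whose base is the total space of $N^0$. Its homological vector field kills the functions on $Z$ and acts on the fibrewise linear functions $\Gamma(N^\vee)$ by the dual differential.

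\section{The Atiyah class and clean DG manifolds}

Here is our main theorem.

\begin{theorem}\label{thm:Main}
For a DG manifold $(\cM,Q)$ of positive amplitude, the following are equivalent.
\begin{enumerate}
\item\label{m:At} The Atiyah class vanishes.
\item\label{m:Clean} $(\cM,Q)$ is clean.
\item\label{m:Lin} $Q$ is linearisable at every classical point.
\item\label{m:Normal} $Z$ is a submanifold, and a neighbourhood of $Z$ in $(\cM,Q)$ is isomorphic to a neighbourhood of the zero section in a complex of vector bundles $N^0\to N^1\to\dots\to N^n$ over $Z$. The differentials of this complex have locally constant rank, and the first is injective.
\item\label{m:WE} $(\cM,Q)$ is weakly equivalent to a DG manifold with zero homological vector field.
\item\label{m:Coh} $Z$ is a submanifold and, for every $p\in Z$, there is an isomorphism of graded $\cO_{M,p}$-algebras
\[H^\bullet(\cA_p,Q)\cong\cO_{Z,p}\otimes S(V),\]
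where $V$ is a finite-dimensional negatively graded vector space.
\end{enumerate}
\end{theorem}

In amplitude $[1,n]$, brackets of arity at least $n$ vanish for degree reasons, so (C3) involves only finitely many brackets. In amplitude $[1,2]$ it is automatic. In that case the Atiyah class vanishes if and only if $\lambda_0$ meets the zero section cleanly and $\lambda_1:L^1\to L^2$ has locally constant rank along $Z$.

\begin{corollary}\label{cor:Class}
Weak equivalence classes of DG manifolds of positive amplitude with vanishing Atiyah class correspond bijectively to isomorphism classes of pairs $(Z,H)$, where $Z$ is a manifold and $H\to Z$ is a positively graded vector bundle. Here $Z$ is the classical locus and $H_p=H^{\ge1}(T_p\cM)$.
\end{corollary}

For the next statement, let $\nu(p)\in\{2,3,\dots,\infty\}$ be the least arity of a non-zero bracket in the minimal model of the tangent $L_\infty[1]$ algebra at $p$.

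\begin{theorem}\label{thm:Local}
Let $(\cM,Q)$ be a DG manifold of any amplitude, and let $p$ be a classical point. Then $\ord_p\alpha=\nu(p)-2$. Moreover, the following are equivalent.
\begin{enumerate}[label=(\Alph*)]
\item\label{l:At} The Atiyah class vanishes near $p$.
\item\label{l:Lin} $Q$ is linearisable at $p$.
\item\label{l:Split} The evaluation map $H^\bullet(\XX_p,\cL_Q)\to H^\bullet(T_p\cM)$ is surjective.
\end{enumerate}
If the anchor vanishes at every classical point, then $\alpha=0$ if and only if these conditions hold at every classical point.
\end{theorem}

Condition~\ref{l:Split} is the smooth form of the splitting property of~\cite{Bandiera,SW}.

None of (C1)--(C3) can be omitted. The section $x^2$ of the trivial line bundle over $\RR$ violates only (C1). The next two examples deal with the other conditions.

\begin{example}\label{ex:Flat}
Take coordinates $x,\xi,\eta$ of degrees $0,-1,-2$ over $\RR$, and let $Q=f(x)\,\xi\,\partial_\eta$. Then (C1) and (C3) hold, and (C2) holds only if $f$ is identically zero or nowhere zero. Let $f(x)=e^{-1/x^2}$, with $f(0)=0$. Away from $0$, replacing $\xi$ by $f\xi$ linearises $Q$. At $0$, the Taylor series of $Q$ is zero. Thus $\ord_p\alpha=\infty$ at every point, although $\alpha\ne0$.
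\end{example}

\begin{example}
Over a point, let $Q=\xi^1\cdots\xi^k\,\partial_\eta$, where $k\ge2$, $|\xi^i|=-1$ and $|\eta|=-k-1$. Only (C3) fails, and the Atiyah class has order $k-2$.
\end{example}

\subsection{Local minimal models}

In this subsection the amplitude is arbitrary. The formal version of the next proposition is due to Kontsevich~\cite{Kontsevich}. In the smooth setting, the directions of the anchor were split off in~\cite{KLS}, and related local reductions in positive amplitude appear in~\cite{AT,BLX2}. Our proof follows the method of Euler-like vector fields of~\cite{BLM}.

\begin{proposition}\label{prop:Split}
At every classical point $p$ there is a centred chart $(u^\mu,v^\mu,w^i)$ in which
\begin{equation}\label{eq:Split}
Q=\sum_\mu v^\mu\frac{\partial}{\partial u^\mu}+q,\qquad q=\sum_i q^i(w)\frac{\partial}{\partial w^i},\qquad q^i\in\fm_p^2.
\end{equation}
\end{proposition}

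We call this a \textbf{split chart}. We always shrink its base to the product of two centred balls, one in the degree $0$ coordinates among $(u,v)$ and one in those among $w$.

\begin{proof}
Consider the complex $\fm_p/\fm_p^2$. Choose homogeneous germs $u^\mu\in\fm_p$ representing a basis of a complement to the cocycles, and put $v^\mu=Qu^\mu$. Choose homogeneous germs $w^i\in\fm_p$ representing a basis of a complement to the coboundaries within the cocycles. By the inverse function theorem, $(u,v,w)$ is a chart. It satisfies
\[Qu^\mu=v^\mu,\qquad Qv^\mu=0,\qquad Qw^i\in\fm_p^2.\]
It remains to modify the $w^i$ so that $Qw^i$ depends only on $w$.

Put $\kappa=\sum u^\mu\partial/\partial v^\mu$ and $\cE=[Q,\kappa]$. Then $\cE$ has degree $0$, commutes with $Q$, and satisfies
\[\cE u^\mu=u^\mu,\qquad \cE v^\mu=v^\mu,\qquad \cE w^i=\sum_\mu u^\mu a^i_\mu,\quad\text{where } a^i_\mu=\frac{\partial (Qw^i)}{\partial v^\mu}\in\fm_p.\]
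Consider the initial value problem
\begin{equation}\label{eq:ODE}
\frac{\partial W^i}{\partial t}=\sum_\mu u^\mu\,a^i_\mu(tu,tv,W),\qquad W^i|_{t=0}=w^i,
\end{equation}
for functions $W^i(t;u,v,w)$ of degree $|w^i|$.

We solve it order by order in the formal coordinates. In order $0$ it is an ordinary differential equation with parameters. At the parameter value $p$ its solution is constantly zero. Hence the solution exists for $0\le t\le1$ over a small product of balls centred at $p$. In each order $k\ge1$, the finitely many unknown coefficients satisfy an inhomogeneous linear system whose data are determined by the lower orders. This system has a unique smooth solution for $0\le t\le1$ over the same product of balls. Thus~\eqref{eq:ODE} has a unique solution there. Put $W_1=W|_{t=1}$. The right-hand side of~\eqref{eq:ODE} vanishes to second order at $p$, so $W_1^i\equiv w^i \pmod{\fm_p^2}$.

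For $0\le s\le1$, the functions $W(st;u,v,w)$ and $W(t;su,sv,w)$ solve the same initial value problem in $t$. Therefore $W(s;u,v,w)=W_1(su,sv,w)$. Differentiating at $s=1$ gives
\[\cE_0W_1^i=\sum_\mu u^\mu a^i_\mu(u,v,W_1),\qquad\text{where }\cE_0=\sum_\mu\Big(u^\mu\frac{\partial}{\partial u^\mu}+v^\mu\frac{\partial}{\partial v^\mu}\Big).\]
So the local automorphism $\Psi$ defined by $\Psi^*(u,v,w)=(u,v,W_1)$ satisfies $\cE_0\circ\Psi^*=\Psi^*\circ\cE$. The germs $\tilde w^i=(\Psi^*)^{-1}w^i$ are then killed by $\cE$ and are congruent to $w^i$ modulo $\fm_p^2$.

In the chart $(u,v,\tilde w)$, the vector field $\cE$ generates the scaling of $(u,v)$. If $\cE f=0$, then $f(su,sv,\tilde w)$ is independent of $s\in[0,1]$, so $f$ depends only on $\tilde w$. This applies to $f=Q\tilde w^i\in\fm_p^2$, since $\cE$ commutes with $Q$.
\end{proof}

Let $\cW$ be the coordinate domain of the $w^i$. We call the germ of $(\cW,q)$ at $0$ a \textbf{minimal model} at $p$. The Taylor series of $q$ is a minimal model of the tangent $L_\infty[1]$ algebra, so
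\begin{equation}\label{eq:nu}
\nu(p)=\sup\{k: q^i\in\fm_p^k\text{ for all }i\}.
\end{equation}

\begin{lemma}\label{lem:Unique}
If a morphism of DG manifolds induces a quasi-isomorphism of tangent complexes at a classical point $p$, then the minimal models at $p$ and at its image are isomorphic. Moreover, $Q$ is linearisable at $p$ if and only if $q=0$ near $0$, in any split chart at $p$.
\end{lemma}

\begin{proof}
The inclusion of $\cW=\{u=v=0\}$ and the projection onto $\cW$ are morphisms of DG manifolds, and both induce quasi-isomorphisms of tangent complexes. Compose the given morphism with the inclusion for its source and the projection for its target. The result is a morphism of minimal models that induces a quasi-isomorphism between complexes with zero differential. By the inverse function theorem it is an isomorphism of germs.

If $q=0$, then $Q$ is linear. Conversely, a linear $Q$ takes the form~\eqref{eq:Split} with $q=0$ after a linear change of coordinates. Applying the first assertion to the identity shows that $q=0$ near $0$ in every split chart.
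\end{proof}

\subsection{Cleanness and cohomology}

In this subsection $(\cM,Q)$ has positive amplitude. Fix a split chart at $p\in Z$. All the $u^\mu$ have negative degree. Write $y$ for the $v^\mu$ of degree $0$ and $x$ for the $w^i$ of degree $0$, so that $(y,x)$ are coordinates on $M$. Let $s(x)$ be the list of the $q^i$ with $|w^i|=-1$; it vanishes to second order at $0$. The components of $\lambda_0$ are $y$, $s(x)$ and zeros. Hence
\begin{equation}\label{eq:Z}
Z=\{y=0,\ s(x)=0\},\qquad \ker D_p\lambda_0=\{dy=0\}.
\end{equation}
The fibre over a point $(0,x)\in Z$ has homological vector field
\begin{equation}\label{eq:Fibre}
\sum_{|v^\mu|<0}v^\mu\frac{\partial}{\partial u^\mu}+q_x,
\end{equation}
where $q_x$ is obtained from $q$ by freezing $x$. The rank of $\lambda_1$ at $(0,x)$ is therefore a constant plus the rank of the linear part of $q_x$.

\begin{proposition}\label{prop:Clean}
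$(\cM,Q)$ is clean if and only if $Q$ is linearisable at every classical point.
\end{proposition}

\begin{proof}
If $Q$ is linearisable at $p$, we may assume $q=0$ by Lemma~\ref{lem:Unique}. Then (C1)--(C3) near $p$ are immediate from~\eqref{eq:Z} and~\eqref{eq:Fibre}.

Suppose that $(\cM,Q)$ is clean. By (C1) and~\eqref{eq:Z}, the submanifolds $Z\subset\{y=0\}$ have the same tangent space at $p$. They therefore agree near $p$, so $s=0$ near $0$. The linear part of $q_0$ is zero, so by (C2) the linear part of $q_x$ is zero for all small $x$. Thus~\eqref{eq:Fibre} is itself in split form. The minimal model of the fibre is $q_x$, regarded as a vector field in the formal $w^i$ and the $u^\mu$ of degree $-1$. By (C3), $q_x=0$ for all small $x$. Hence $q=0$ near $0$.
\end{proof}

\begin{proposition}\label{prop:Coh}
Condition~\eqref{m:Coh} of Theorem~\ref{thm:Main} holds if and only if $Q$ is linearisable at every classical point.
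\end{proposition}

\begin{proof}
Let $B$ be the algebra of germs at $0$ of functions on $\cW$, with differential $q$ and maximal ideal $\fm$. Then $R=B^0$ is the ring of smooth germs in $x$, and $B$ is the free graded commutative $R$-algebra on the formal $w^i$. In the split chart, $[Q,\kappa]$ generates the scaling of $(u,v)$, and this scaling commutes with $Q$. It follows that
\[hf=\int_0^1\sum_\mu u^\mu\frac{\partial f}{\partial v^\mu}(tu,tv,w)\,dt\]
satisfies $(Qh+hQ)f=f-f|_{u=v=0}$. Restriction is thus an isomorphism of graded $\cO_{M,p}$-algebras from $H(\cA_p,Q)$ to $H:=H(B,q)$. If $q=0$, then $H=B$ and $R=\cO_{Z,p}$, which gives~\eqref{m:Coh}.

Conversely, assume~\eqref{m:Coh}. Since $H^0=R/(s)$, the ideal $(s)$ is the vanishing ideal of the submanifold $Z\subset\{y=0\}$ at $p$. All its elements vanish to second order, so this submanifold has codimension $0$ at $p$. Hence $s=0$, and $H\cong R\otimes S(V)$ as $R$-algebras.

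Suppose that the germ of $q$ is non-zero. Let $k$ be the least integer such that $q^i\ne0$ for some $w^i$ of degree $-k$. Then $k\ge2$, and $q$ vanishes on $B^{-j}$ for $j<k$. Therefore
\[H^{-j}=B^{-j}\quad(j\le k-2),\qquad H^{1-k}=B^{1-k}/K,\]
where $K\ne0$ is spanned over $R$ by the $q^i$ with $|w^i|=-k$. As $K\subset\fm^2$, the algebras $B$ and $H$ have the same spaces $\fm/\fm^2$ in degrees $-1,\dots,1-k$. In each of these degrees, $\dim V$ thus equals the number of coordinates $w^i$. So $B^{1-k}$ and $H^{1-k}$ are free $R$-modules of the same finite rank. A surjection between such modules is injective, so $K=0$, a contradiction.
\end{proof}

\subsection{Computation of the Atiyah cocycle}

We return to arbitrary amplitude. In any chart, write
\[Q=\sum Q^c\partial_c,\qquad \nabla_{\partial_a}\partial_b=\sum\Gamma_{ab}^c\partial_c,\qquad \At^\nabla(\partial_a,\partial_b)=\sum\At_{ab}^c\partial_c.\]
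Substituting $[Q,\partial_b]=-(-1)^{|z^b|}\sum(\partial_bQ^d)\partial_d$ into~\eqref{eq:At} gives
\begin{equation}\label{eq:AtCoord}
\At_{ab}^c=\pm\partial_a\partial_bQ^c+\sum_d\Big(Q^d\partial_d\Gamma_{ab}^c\pm\Gamma_{ab}^d\,\partial_dQ^c\pm(\partial_aQ^d)\Gamma_{db}^c\pm(\partial_bQ^d)\Gamma_{ad}^c\Big).
\end{equation}
The signs depend only on the degrees and play no role below.

\begin{lemma}\label{lem:Cocycle}
Let $\nabla$ be an affine connection on a split chart. Let $J$ be the ideal of functions on $\cW$ generated by all $q^k$ and all $\partial_jq^k$. Then, for indices $i,j,k$ of coordinates $w$,
\[\At_{ij}^k\big|_{u=v=0}\equiv\pm\,\partial_i\partial_jq^k\pmod J.\]
\end{lemma}

\begin{proof}
Take $(a,b,c)=(i,j,k)$ in~\eqref{eq:AtCoord}, and let $d$ be the index of any coordinate. By~\eqref{eq:Split}, the restriction of $Q^d$ to $u=v=0$ is zero or one of the $q^l$. Each of $\partial_dQ^k$, $\partial_iQ^d$ and $\partial_jQ^d$ is zero or a first derivative of some $q^l$. So the sum over $d$ restricts to an element of $J$.
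\end{proof}

\subsection{From local to global}

Throughout this subsection we assume that the anchor vanishes at every classical point, and that $Q$ is linearisable at every classical point. By Lemma~\ref{lem:Unique}, $Z$ is then covered by split charts with $q=0$. Since the anchor vanishes, no $u^\mu$ has degree $0$. Hence all coordinates of degree $0$ in these charts are $Q$-closed.

Near a point $p\notin Z$ there is a function $\eta$ of degree $-1$ with $Q\eta=1$. Indeed, choose a homogeneous $f$ with $(Qf)(p)\neq0$ and take $\eta=f\,(Qf)^{-1}$.

\begin{lemma}\label{lem:Partition}
Every open cover of an open subset of $M$ admits a subordinate partition of unity by $Q$-closed functions of degree $0$.
\end{lemma}

In positive amplitude this is clear, because every function of degree $0$ is closed.

\begin{proof}
For each point $p$, we construct a closed function $\chi$ of degree $0$, with arbitrarily small compact support, such that $\bar\chi\ge0$ and $\chi(p)>0$. If $p\in Z$, take a bump function of the degree $0$ coordinates of a split chart with $q=0$. If $p\notin Z$, take a bump function $\rho$ in a chart, and put $\chi=Q(\eta\rho)=\rho-\eta\,Q\rho$. Its body is $\bar\rho$.

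The usual exhaustion argument gives a locally finite family of such functions, subordinate to the cover, whose sum has positive body. This sum is invertible and its inverse is closed. Dividing by it proves the lemma.
\end{proof}

\begin{proposition}\label{prop:Global}
Under the assumptions of this subsection, the following hold.
\begin{enumerate}
\item The Atiyah class vanishes.
\item $Z$ is a submanifold, and a neighbourhood of $Z$ in $(\cM,Q)$ is isomorphic to a neighbourhood of the zero section in a complex of vector bundles $N$ over $Z$. The differentials of $N$ have locally constant rank, and $N^0\to N^1$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Near a classical point, the trivial connection of a linear chart is invariant, by~\eqref{eq:AtCoord}. Near any other point, $\At^\nabla=\cL_Q(\eta\At^\nabla)$ is exact, so there is again an invariant connection. Let $\nabla^\gamma$ be invariant connections on the members of an open cover of $M$, and let $\chi_\gamma$ be a closed partition of unity subordinate to it. Then $\nabla=\sum\chi_\gamma\nabla^\gamma$ is a connection, and $\At^\nabla=\sum\chi_\gamma\At^{\nabla^\gamma}=0$.

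(2) Cover $Z$ by split charts $U_\gamma$ with $q=0$. In such a chart, let $x$ denote the $w^i$ of degree $0$, and let $e^a$ denote all the other coordinates. Then $Z$ is cut out by the $v^\mu$ of degree $0$, so it is a submanifold with coordinates $x$. Each $Qe^a$ is either zero or another $e^b$.

Let $\cI\subset\cA$ be the ideal sheaf of functions whose body vanishes on $Z$. It is locally generated by the $e^a$, and $Q\cA\subset\cI$. Thus $\cI/\cI^2$ is a complex of locally free $\cO_Z$-modules, with local frames $[e^a]$ in which the differential has a constant matrix. Let $N$ be the dual complex of vector bundles. The map $N^0\to N^1$ is injective, because each $e^a$ of degree $0$ is of the form $Qu^\mu$.

We next construct a morphism $r$ from a neighbourhood of $Z$ in $\cM$ to $Z$ that restricts to the identity on $Z$ and satisfies $Q\circ r^*=0$. In positive amplitude, the projection of any tubular neighbourhood will do. In general, embed $M$ as a closed submanifold of some $\RR^K$. The coordinates $x$ on $U_\gamma$ define a retraction onto $Z\cap U_\gamma\subset\RR^K$ whose $K$ components are closed functions. Average these retractions with a closed partition of unity on $\bigcup U_\gamma$, and compose with the projection of a tubular neighbourhood of $Z$ in $\RR^K$. The resulting morphism $r$ is defined near $Z$, and $Q\circ r^*=0$ by the chain rule.

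Replace $U_\gamma$ by $U_\gamma\cap r^{-1}(Z\cap U_\gamma)$, and choose a closed partition of unity $\chi_\gamma$ on the union of these sets. Given $\phi\in\Gamma(N^\vee)$, write $\phi=\sum f_a[e^a]$ over $Z\cap U_\gamma$ and put
\[\sigma_\gamma(\phi)=\sum_a(r^*f_a)\,e^a,\qquad \sigma(\phi)=\sum_\gamma\chi_\gamma\,\sigma_\gamma(\phi).\]
Each $\sigma_\gamma$ preserves degrees, is linear over $r^*$, and commutes with the differentials. Moreover, $\sigma_\gamma(\phi)$ lies in $\cI$ and represents $\phi$ modulo $\cI^2$. Since the $\chi_\gamma$ are closed and sum to $1$, the map $\sigma$ has the same properties.

Hence $(r,\sigma)$ defines a morphism of DG manifolds $\Phi$ from a neighbourhood of $Z$ to $N$. It restricts to the zero section on $Z$. Its differential is invertible along $Z$, because $r^*x\equiv x\pmod\cI$ and $\sigma[e^a]\equiv e^a\pmod{\cI^2}$. So $\Phi$ is a local isomorphism near $Z$. Its base map is a local diffeomorphism near $Z$ that embeds $Z$ as a closed submanifold. As in the tubular neighbourhood theorem, it is therefore injective on a smaller neighbourhood of $Z$. There $\Phi$ is an isomorphism onto its image.
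\end{proof}

\section{Proofs of Theorems~\ref{thm:Local} and~\ref{thm:Main}}

\subsection{Illustration of the proof}

Consider Example~\ref{ex:Flat} for any smooth $f$ with $f(0)=0$. The chart $(x,\xi,\eta)$ is split at $0$, with no coordinates $u$ or $v$. The ideal $J$ is generated by $f\xi$, $f'\xi$ and $f$, so its part of degree $0$ is generated by $f$. By Lemma~\ref{lem:Cocycle}, the $\partial_\eta$-component of $\At^\nabla(\partial_x,\partial_\xi)$ is $\pm f'$ modulo $J$. An invariant connection therefore gives an equation $f'=gf$. Since $f(0)=0$, we conclude that $f=0$ near $0$.

The following lemma is the general form of this last step. It extends the ODE argument of~\cite[Section~4]{Seol1} to graded functions.

\begin{lemma}\label{lem:Ideal}
Let $\cW$ be a coordinate domain whose base is convex and contains $0$. Let $J$ be the ideal generated by homogeneous functions $f_1,\dots,f_m$ on $\cW$ that vanish at $0$. If $\partial_if_l\in J$ for all $i$ and $l$, then $J=0$.
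\end{lemma}

\begin{proof}
Write $\partial_if_l=\sum_kg_{il}^kf_k$. Fix a point $x$ of the base and put $F_l(t)=\bar f_l(tx)$. Taking bodies, we get
\[F_l'(t)=\sum_{i,k}x^i\,\bar g_{il}^k(tx)\,F_k(t),\qquad F_l(0)=0,\]
where $i$ runs over the coordinates of degree $0$. By uniqueness for linear ODEs, all the $F_l$ vanish. Hence every element of $J$ has zero body.

By the Leibniz rule, $J$ is stable under every $\partial_i$, including the derivatives in the formal coordinates. Each coefficient of a power series $f\in J$ is a non-zero multiple of the body of an iterated derivative of $f$. All these coefficients are therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Local}}

\begin{proof}[Proof of \ref{l:At} $\Rightarrow$ \ref{l:Lin}]
Choose a split chart at $p$ small enough to carry an invariant connection. By Lemma~\ref{lem:Cocycle}, all the $\partial_i\partial_jq^k$ lie in $J$. The $\partial_iq^k$ lie in $J$ by definition. The generators of $J$ vanish at $0$, since $q^k\in\fm_p^2$. Lemma~\ref{lem:Ideal} gives $J=0$. Hence $q=0$, and $Q$ is linear.
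\end{proof}

\begin{proof}[Proof of \ref{l:Lin} $\Rightarrow$ \ref{l:Split}]
In a linear chart, the vector fields with constant coefficients form a subcomplex of $\XX_p$. Evaluation maps it isomorphically onto $T_p\cM$.
\end{proof}

\begin{proof}[Proof of \ref{l:Split} $\Rightarrow$ \ref{l:At}]
Choose homogeneous closed germs $X_i\in\XX_p$ whose values represent a basis of $H^\bullet(T_p\cM)$. Choose homogeneous germs $Y_\mu$ whose values form a basis of a complement to the cocycles in $T_p\cM$. The values of $X_i$, $Y_\mu$ and $[Q,Y_\mu]$ form a basis of $T_p\cM$, so these vector fields form a frame near $p$.

Let $\nabla$ be the connection for which this frame is parallel. The operator $\cL_Q$ sends each member of the frame to zero or to another member. So all three terms of~\eqref{eq:At} vanish when $Y$ belongs to the frame. As $\At^\nabla$ is a tensor, it is zero.
\end{proof}

\begin{proof}[Proof of the remaining assertions]
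Put $\nu=\nu(p)$ and work in a split chart. By~\eqref{eq:AtCoord} and~\eqref{eq:nu}, the cocycle of the trivial connection has components in $\fm_p^k$ for every integer $0\le k\le\nu-2$. Hence $\ord_p\alpha\ge\nu-2$.

Suppose that $\nu<\infty$, and let $\fm$ be the ideal of germs on $\cW$ vanishing at $0$. The generators of $J$ lie in $\fm^{\nu-1}$. Some $q^k$ has a non-zero Taylor term of order $\nu\ge2$. By Euler's identity, applied twice, some $\partial_i\partial_jq^k$ does not lie in $\fm^{\nu-1}$. Lemma~\ref{lem:Cocycle} then shows that $\At_{ij}^k\notin\fm_p^{\nu-1}$ for every connection. Thus $\ord_p\alpha=\nu-2$.

Finally, if $\alpha=0$, then~\ref{l:At} holds at every classical point. When the anchors vanish, the converse follows from \ref{l:At} $\Rightarrow$ \ref{l:Lin} and Proposition~\ref{prop:Global}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
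Anchors vanish in positive amplitude, so Theorem~\ref{thm:Local} gives \eqref{m:At} $\Leftrightarrow$ \eqref{m:Lin}. Propositions~\ref{prop:Clean} and~\ref{prop:Coh} give \eqref{m:Clean} $\Leftrightarrow$ \eqref{m:Lin} $\Leftrightarrow$ \eqref{m:Coh}. Proposition~\ref{prop:Global} gives \eqref{m:Lin} $\Rightarrow$ \eqref{m:Normal}.

Assume~\eqref{m:Normal}. Since $N^0\to N^1$ is injective, the classical locus of $N$ is its zero section. Since the ranks are locally constant, we can choose subbundles $H^i\subset N^i$ complementary to the coboundaries within the cocycles. Then $H^0=0$, so $H$ is a graded manifold of positive amplitude with base $Z$. The inclusion $(H,0)\to N$ is a morphism of DG manifolds whose base map is the zero section. It therefore gives a morphism $(H,0)\to(\cM,Q)$, which is bijective on classical loci. On tangent complexes it is the quasi-isomorphism $T_pZ\oplus H_p\to T_pZ\oplus N_p$. This proves~\eqref{m:WE}.

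By Lemma~\ref{lem:Unique}, condition~\eqref{m:Lin} holds for the source of a weak equivalence if and only if it holds for the target. It holds trivially when $Q=0$. Hence \eqref{m:WE} $\Rightarrow$ \eqref{m:Lin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Class}]
If $\alpha=0$, the preceding proof gives a weak equivalence $(H,0)\to(\cM,Q)$ with $H_p\cong H^{\ge1}(T_p\cM)$. Conversely, every $(H,0)$ has vanishing Atiyah class.

It remains to check that $(Z,H)$ is an invariant. Every term of a zigzag starting at $(\cM,Q)$ satisfies~\eqref{m:WE}, and hence~\eqref{m:Normal}. Its classical locus is thus a manifold with tangent spaces $H^0(T_p\cM)$, over which the tangent cohomology forms a vector bundle. Each weak equivalence in the zigzag induces a smooth bijection of classical loci with invertible differential, hence a diffeomorphism. It also induces an isomorphism of the cohomology bundles.
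\end{proof}

\section{The cases of Maurer--Cartan loci and Lie algebroids}

\subsection{Maurer--Cartan loci}

Let $\fg=\fg^1\oplus\dots\oplus\fg^{n+1}$ be a finite-dimensional DG Lie algebra. Its Chevalley--Eilenberg vector field makes $\fg[1]$ a DG manifold of amplitude $[1,n]$ with base $\fg^1$. The classical locus is
\[Z=\{x\in\fg^1: dx+\tfrac12[x,x]=0\}.\]
The tangent $L_\infty[1]$ algebra at $x\in Z$ is the shift of the twisted DG Lie algebra $\fg_x=(\fg,d+[x,-])$. Here the phenomenon of Example~\ref{ex:Flat} cannot occur.

\begin{theorem}\label{thm:MC}
Let $(\cM,Q)$ have positive amplitude, and suppose that $Q$ has real-analytic coefficients in a chart around a classical point $p$. Then the Atiyah class vanishes near $p$ if and only if the tangent $L_\infty[1]$ algebra at $p$ is homotopy abelian.

In particular, the Atiyah class of $\fg[1]$ vanishes if and only if $\fg_x$ is homotopy abelian for every $x\in Z$.
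\end{theorem}

\begin{proof}
Centre the analytic chart at $p$. In the proof of Proposition~\ref{prop:Split}, choose the initial $u^\mu$ and $w^i$ linear in this chart. The remaining steps use only the inverse function theorem and ordinary differential equations, which preserve analyticity. So the $q^i$ have analytic coefficients, and $q=0$ near $0$ if and only if $\nu(p)=\infty$. Lemma~\ref{lem:Unique} and Theorem~\ref{thm:Local} give both assertions.
\end{proof}

\subsection{Lie algebroids}

A Lie algebroid $A\to M$ defines a DG manifold $A[1]$ of negative amplitude, all of whose points are classical. Its Atiyah class was studied by Xiang~\cite{Xiang} when $A$ is regular, that is, when the anchor has locally constant rank. The next theorem shows that the class can vanish only in that case.

\begin{theorem}\label{thm:Algebroid}
The Atiyah class of $A[1]$ vanishes near $p\in M$ if and only if, on some neighbourhood of $p$, the anchor of $A$ has constant rank and all isotropy Lie algebras are abelian.
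\end{theorem}

\begin{proof}
A chart of $A[1]$ consists of coordinates on $M$ and a frame of $A^\vee$. In a split chart, $|u^\mu|=0$ and $|v^\mu|=1$. So~\eqref{eq:Split} is the usual local splitting $A\cong T\RR^k\times A'$, where $\cW=A'[1]$ and the anchor of $A'$ vanishes at $0$.

At a point $(u,x)$, the rank of the anchor of $A$ is $k$ plus the rank of the anchor of $A'$ at $x$. The isotropy Lie algebra of $A$ at $(u,x)$ is that of $A'$ at $x$. The stated condition therefore says that the anchor and the bracket of $A'$ vanish near $0$, that is, $q=0$ near $0$. Now apply Lemma~\ref{lem:Unique} and Theorem~\ref{thm:Local}.
\end{proof}

For the cotangent Lie algebroid of a Poisson manifold, the isotropy at a regular point is abelian. Hence its Atiyah class vanishes near $p$ exactly when the Poisson structure has constant rank near $p$.

For the tangent Lie algebroid of a regular foliation, the Atiyah class always vanishes locally. Globally it is Molino's class~\cite{CXX}, which can be non-zero. The hypothesis on the anchor in the last assertion of Theorem~\ref{thm:Local} therefore cannot be dropped.

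\end{document}
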